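\documentclass[leqno,10pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\hn}{\widehat{\nabla}}
\newcommand{\hD}{\widehat{D}}
\newcommand{\ep}{\epsilon}
\newcommand{\la}{\lambda}
\newcommand{\ga}{\gamma}
\newcommand{\rea}{\mathbb{R}}
\newcommand{\gc}{\mathcal{K}}
\newcommand{\fff}{\mathrm{I}}
\newcommand{\sff}{\mathrm{II}}
\DeclareMathOperator{\ric}{Ric}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\re}{Re}
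\DeclareMathOperator{\Id}{Id}

\begin{document}
\title{Einstein AH structures on circle bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fox lifted Einstein special statistical structures to Einstein AH structures on circle bundles with compatible curvature. From a convex projective structure on a compact surface $M$ he obtained a Lorentzian Einstein AH structure on every circle bundle whose Euler number satisfies $|e|\leq -\chi(M)$, and he raised the question of the necessity of this bound. It is shown that lifts exist for every Euler number, every fiber length, and both signatures, and that the general lifting theorem holds for all values of its parameters. Over a Riemannian base of any dimension, the compatibility of the curvature is shown to be necessary for a lift that is not exact.

Over compact oriented surfaces of genus at least two all Einstein lifts of Riemannian special statistical structures are classified, supposing neither that the lift is invariant nor that the base is Einstein. They come from convex projective structures, from almost Fuchsian hyperbolic three-manifolds, or from an explicit locally homogeneous family. Over a compact convex projective three-manifold not covered by a torus, an Einstein lift exists if and only if the Euler class is torsion.
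\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
A pseudo-Riemannian metric $g$ and a torsion-free connection $\nabla$ form a \emph{special statistical structure} when $\nabla g$ is completely symmetric and trace-free. Allowing in $\nabla g$ an additional term $\chi\otimes g$, with $\chi$ a one-form, gives a condition that depends only on the conformal class of $g$ and defines an \emph{AH structure}. The structure is \emph{exact} or \emph{closed} if $\chi$ is. The Einstein equations for these structures, introduced by Fox \cite{Fox-ahs, Fox-2dahs, Fox}, include the Einstein-Weyl equations and are solved by affine spheres. In particular, by theorems of Cheng and Yau \cite{CY1, CY2}, a compact properly convex flat projective manifold carries a canonical Einstein special statistical structure, called here its \emph{Cheng-Yau structure}. Further examples are found in \cite{Fox-coupled}.

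The two main results on statistical structures in \cite{Fox} lift solutions of these equations to a principal bundle $\rho:N\to M$ with one-dimensional fibers. They extend the construction of Einstein-Weyl structures over K\"ahler-Einstein manifolds \cite{PS, CP}. Theorem 10.10 of \cite{Fox} starts from an Einstein special statistical structure $(\nabla,g)$ on an $n$-manifold, with scalar curvature $-n(n-1)$, and a principal connection $\beta$ whose curvature $\omega$ is \emph{compatible} with $g$, meaning $\omega^{2}=\alpha\Id$ for a constant $\alpha\neq0$. It yields an Einstein AH structure in the conformal class of $(1+t)\beta\otimes\beta-\rho^{\ast}g$ when $t=0$ and $\alpha$ satisfies an inequality. Theorem 10.13 of \cite{Fox} applies this to the Cheng-Yau structure of a compact surface, for bundles with Euler number $|e(N)|\leq-\chi(M)$. Immediately after that theorem there is posed the problem of showing that this bound is necessary.

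The purpose here is to find when such lifts exist and what they all are. A \emph{lift} of $(\nabla,g)$ means an AH structure on $N$, with a choice of metric, for which $\rho$ is a metric submersion with totally geodesic fibers that induces $\nabla$ (Definition \ref{liftdef}). The main results are the following.
\begin{itemize}
\item Theorem \ref{existence} removes from \cite[Theorem 10.10]{Fox} the condition $t=0$, the inequality on $\alpha$, and the condition on the scalar curvature. Theorem \ref{converse} is a converse. It gives necessary and sufficient conditions for a lift of a Riemannian Einstein structure to a circle bundle to be Einstein, and shows that a nonexact Einstein lift has compatible or vanishing curvature.

\item Theorem \ref{euler} shows that the Cheng-Yau structure of a compact oriented surface of genus at least two has an Einstein lift to \emph{every} circle bundle, with timelike or spacelike fibers of any prescribed length $\ell$. A nonexact Einstein lift exists if and only if the fibers are timelike and $\ell\,|e(N)|<\vol_{g}(M)$. Thus the bound on the Euler number is not necessary, and this metric inequality is its sharp replacement.

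\item Theorem \ref{classification} lists all Einstein lifts of all Riemannian special statistical structures, Einstein or not, on such a surface. Besides the lifts of convex projective structures, which are governed by holomorphic cubic differentials, there is a family governed by holomorphic quadratic differentials that corresponds with the almost Fuchsian hyperbolic three-manifolds. The only other solutions are locally homogeneous.

\item Theorem \ref{threedim} shows that the existence of lifts to every circle bundle does not persist in the next dimension. Over a compact properly convex projective three-manifold not finitely covered by a torus, the Cheng-Yau structure has an Einstein lift to $N$ if and only if the Euler class of $N$ is torsion.
\end{itemize}

The lifts in \cite{Fox} have cubic form pulled back from the base. A general lift has one more datum, a symmetric two-tensor $A$ giving the mixed components of the cubic form. Taking $A$ to be a multiple of $g$, as in Calabi's composition of an affine sphere with a point \cite{Calabi}, covers exactly the range of parameters in which the construction of \cite{Fox} would require an imaginary one-form. Taking $A$ trace-free on a surface leads to the cosh-Gordon equation, which is the Gauss equation of a minimal surface in hyperbolic space \cite{Uhlenbeck, KS}.

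The earlier work closest to Theorem \ref{classification} is that of Vrancken \cite{Vrancken}. He described locally the three-dimensional locally strongly convex affine spheres having a Killing field whose orbits are geodesics of both the induced and Levi-Civita connections, and reduced them to equations in two variables, among them the cosh-Gordon equation. Theorem \ref{classification} is global, concerns the weaker Einstein AH equations, includes Lorentzian signature, and does not assume that the connection has a symmetry.

Section \ref{background} recalls what is needed about AH structures and affine spheres. Section \ref{equations} reduces the Einstein equations for a lift to equations for its components. Section \ref{general} treats Einstein bases of any dimension, Section \ref{surfaces} treats surfaces, and Section \ref{three} treats three-manifolds. For convex projective manifolds of dimension at least four the existence of a lift is reduced to the conditions of Theorem \ref{converse}, but it is not determined here for which of these manifolds the conditions can be met.

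\subsection*{Notational conventions}
Manifolds are smooth, connected, and without boundary, and $n=\dim M\geq2$. The conventions for curvature, abstract indices, and exterior products are those of \cite{Fox}. Norms are given by complete contraction, $\dv$ contracts the derivative with the first index, and $\Delta=\dv d$. A two-tensor $T$ is identified with an endomorphism by $g(TX,Y)=T(X,Y)$. For a cubic form $k$ and a symmetric two-tensor $A$, write $(k\cdot k)_{ij}=k_{ipq}k_{j}{}^{pq}$ and $k(A)_{i}=k_{ipq}A^{pq}$, and let $k_{X}Y=k(X,Y)$ be the vector dual to $k(X,Y,\cdot)$. Pullbacks by $\rho$ are usually not indicated. The real Euler class $e(N)$ is that of $\omega/2\pi$, where $\omega$ is the curvature of a principal connection.

\section{Background on AH structures and convex projective structures}\label{background}
Let $G$ be a metric on an $m$-manifold, with Levi-Civita connection $\hD$. By \cite[Section 9]{Fox}, the AH structures $(\hn,[G])$ are given by the connections
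\begin{align}\label{ah}
\hn_{U}V=\hD_{U}V+K(U,V)+\ga(U)V+\ga(V)U-G(U,V)\ga^{\sharp},
\end{align}
where $K$ is a trace-free cubic form and $\ga$ is a one-form. Since $\hn G=-2K-2\ga\otimes G$, the one-form associated with $G$ is $\chi=-2\ga$. The \emph{conjugate} structure is obtained by changing the sign of $K$. By \cite[Definition 9.14]{Fox}, $(\hn,[G])$ is \emph{Einstein} if the symmetrized Ricci tensors of $\hn$ and its conjugate both equal $\mu G$ for a function $\mu$, and there holds the \emph{conservation condition} $d\mu_{I}+\mu\chi_{I}+\tfrac12G^{PQ}\hn_{P}d\chi_{QI}=0$.

\begin{lemma}\label{ahlemma}
The AH structure \eqref{ah} is Einstein if and only if, for some function $\mu$,
\begin{gather}
\label{E1}\dv K+mK(\ga^{\sharp},\cdot,\cdot)=0,\\
\label{E2}\ric(G)-K\cdot K-(m-2)(\sym\hD\ga-\ga\otimes\ga)-\left(\dv\ga+(m-2)|\ga|^{2}\right)G=\mu G,\\
\label{E3}d\mu=2\mu\ga+\dv d\ga+(m-4)\,d\ga(\ga^{\sharp},\cdot).
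\end{gather}
\end{lemma}
\begin{proof}
Let $W=\hn-K$ be the Weyl connection determined by $\ga$. As $K$ is trace-free, the Ricci tensor of $W\pm K$ is $\ric(W)_{IJ}\pm W_{P}K_{IJ}{}^{P}-(K\cdot K)_{IJ}$, and $W_{P}K_{IJ}{}^{P}$ is the left side of \eqref{E1}. With the usual formula for the symmetrized Ricci tensor of a Weyl connection, this shows that the two Ricci conditions are \eqref{E1} and \eqref{E2}. For a two-form $\Phi$ the terms in $G^{PQ}\hn_{P}\Phi_{QI}$ involving $K$ vanish, and what remains is $\dv\Phi+(m-4)\Phi(\ga^{\sharp},\cdot)$. This gives \eqref{E3}.
\end{proof}

A special statistical structure on $M$ is written $\nabla=D+k$, where $D$ is the Levi-Civita connection of $g$ and $k$ is a trace-free cubic form. By Lemma \ref{ahlemma} it is Einstein if and only if, for a constant $\la$,
\begin{align}\label{base}
&\dv k=0,&&\ric(g)-k\cdot k=\la g.
\end{align}

The following known facts are used. The cone over the universal cover of a compact properly convex flat projective manifold contains a unique complete hyperbolic affine sphere of mean curvature $-1$ asymptotic to its boundary \cite{CY1, CY2, Loftin}. Its Blaschke metric and connection descend to the Cheng-Yau structure. This solves \eqref{base} with $\la=1-n$, the tensor $Dk$ is completely symmetric, and the curvature of $D$ is
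\begin{align}\label{gauss}
R(X,Y)Z=g(X,Z)Y-g(Y,Z)X-[k_{X},k_{Y}]Z.
\end{align}
By a theorem of Calabi \cite{Calabi}, the Blaschke metric of a complete hyperbolic affine sphere has $\ric(g)\leq0$.

On a compact oriented surface of genus at least two with $g$ Riemannian, \eqref{base} says that $k$ is the real part of a holomorphic cubic differential and that the Gauss curvature satisfies $\gc_{g}-\tfrac12|k|^{2}=\la$. By the Gauss-Bonnet theorem $\la<0$. By the theorem of Labourie and Loftin \cite{Labourie, Loftin} (see also \cite{Fox-2dahs}), every solution with $\la=-1$ is the Cheng-Yau structure of a properly convex flat projective structure.

\section{Einstein equations for lifts of special statistical structures}\label{equations}
Let $\rho:N\to M$ be a principal $S^{1}$-bundle. The following definition abstracts the properties of the structures in \cite[Theorem 10.13]{Fox}. Its last condition says that $\rho$ is an affine submersion with horizontal distribution in the sense of Abe and Hasegawa \cite{AH}. Invariance under the principal action is not required.

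\begin{definition}\label{liftdef}
A \emph{lift} to $N$ of a special statistical structure $(\nabla,g)$ on $M$ is a pair $(\hn,G)$ such that $(\hn,[G])$ is an AH structure on $N$ and
\begin{enumerate}
\item\label{l1} the fibers of $\rho$ are nonnull and $\rho:(N,G)\to(M,g)$ is a metric submersion;
\item\label{l2} the fibers of $\rho$ are $\hn$-totally geodesic;
\item\label{l3} $T\rho(\hn_{\hat X}\hat Y)=\nabla_{X}Y$, where $\hat X$ is the lift of $X$ orthogonal to the fibers.
\end{enumerate}
A lift is called Einstein, exact, or closed if $(\hn,[G])$ is.
\end{definition}

An \emph{angular form} is a one-form $\theta$ on $N$, positive on the fibers, such that $d\theta=2\rho^{\ast}F$ for a two-form $F$ on $M$. Let $\xi$ be the vertical vector field with $\theta(\xi)=1$. By Stokes' theorem the integral $\ell$ of $\theta$ over a fiber is constant. Hence $2\pi\theta/\ell$ is a principal connection for the circle action generated by $\xi$, and
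\begin{align}\label{class}
[2F]=\ell\,e(N).
\end{align}
Any positive constant multiple of a principal connection is an angular form.

\begin{lemma}\label{data}
The lifts of $(\nabla=D+k,g)$ correspond bijectively with the quadruples $(\ep,\theta,f,A)$ comprising a sign $\ep$, an angular form $\theta$, a function $f$ on $N$, and a section $A$ of $\rho^{\ast}S^{2}T^{\ast}M$. With $h=\tr A$, the lift is given by \eqref{ah} and
\begin{gather}\label{liftform}
\begin{gathered}
G=g+\ep\,\theta\otimes\theta,\qquad\ga=f\theta,\qquad K(\hat X,\hat Y,\hat Z)=k(X,Y,Z),\\
K(\hat X,\hat Y,\xi)=A(X,Y),\qquad K(\hat X,\xi,\xi)=0,\qquad K(\xi,\xi,\xi)=-\ep h.
\end{gathered}
\end{gather}
\end{lemma}
\begin{proof}
Given a lift, let $\xi$ be the positive unit vertical field, $\ep=G(\xi,\xi)$, and $\theta=\ep G(\xi,\cdot)$. For a metric submersion $\hD_{\hat X}\hat Y$ projects to $D_{X}Y$, so \eqref{l3} reads
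\begin{align*}
K(\hat X,\hat Y,\hat Z)+\ga(\hat X)g(Y,Z)+\ga(\hat Y)g(X,Z)-\ga(\hat Z)g(X,Y)=k(X,Y,Z).
\end{align*}
Since $n\geq2$, antisymmetrizing in $Y$ and $Z$ shows that $\ga$ vanishes on horizontal vectors. The formulas for $K$ follow because $K$ and $k$ are trace-free. The horizontal part of $\hn_{\xi}\xi$ is now $\hD_{\xi}\xi$, so \eqref{l2} is equivalent to $d\theta(\xi,\cdot)=0$, that is, to $\theta$ being an angular form. The same computations show that every quadruple defines a lift.
\end{proof}

Invariant lifts can be recognized without reference to a structure on the base.

\begin{lemma}\label{intrinsic}
Suppose an AH structure on $N$ is invariant under the principal action, and the fibers are nonnull and totally geodesic for it and for its conjugate. Then, with a suitable representative metric, it is a lift of a special statistical structure.
\end{lemma}
\begin{proof}
Choose $G$ so that the generator $\xi$ of the action has $G(\xi,\xi)=\ep=\pm1$. Then $G$, $K$, and $\ga$ are invariant and $\hD_{\xi}\xi=0$. By hypothesis the horizontal parts of $\pm K(\xi,\xi)-\ep\ga^{\sharp}$ vanish. So $\ga^{\sharp}$ is vertical and the horizontal part of $K$ descends to a trace-free cubic form $k$, which gives \eqref{liftform}.
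\end{proof}

For functions on $N$ and sections of pulled back tensor bundles, a dot denotes the derivative along $\xi$, and $D_{X}$ denotes the derivative along $\hat X$, both with respect to the pullback of $D$. The divergence $\dv A$ is the trace of this horizontal derivative.

\begin{lemma}\label{reduction}
For the lift $(\ep,\theta,f,A)$, the equations \eqref{E1} and \eqref{E2} are equivalent to
\begin{gather}
\label{a}\ep\dv k+\dot A+(n+1)fA=2\ep[A,F],\\
\label{b}\dv A=0,\\
\label{c}\ep\dv F+\tfrac{n-1}{2}Df+k(A)=0,\\
\label{d}\ep\left(\ric(g)-k\cdot k\right)-2(A^{2}-F^{2})=\left(\ep\mu+\dot f+(n-1)f^{2}\right)g,\\
\label{e}\ep\mu=|F|^{2}-|A|^{2}-h^{2}-n\dot f.
\end{gather}
If $\dot f=0$, the conservation condition \eqref{E3} is equivalent to
\begin{gather}
\label{f}D\mu=2\dv(fF)-(n-3)\ep f\,df,\\
\label{g}\dot\mu=\Delta f+2f(\mu-\ep|F|^{2}).
\end{gather}
\end{lemma}
\begin{proof}
The Levi-Civita connection of $G$ is
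\begin{align}\label{lc}
&\hD_{\hat X}\hat Y=\widehat{D_{X}Y}-F(X,Y)\xi,&&\hD_{\hat X}\xi=\hD_{\xi}\hat X=\ep\widehat{FX},&&\hD_{\xi}\xi=0.
\end{align}
From \eqref{liftform} and \eqref{lc} there follow $\dv\ga=\ep\dot f$, $|\ga|^{2}=\ep f^{2}$, and the components
\begin{align*}
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|ccc}
&(\hat X,\hat Y)&(\hat X,\xi)&(\xi,\xi)\\\hline
\dv K&\dv k+\ep\dot A-2[A,F]&\dv A&-\dot h\\
K(\ga^{\sharp},\cdot,\cdot)&\ep fA&0&-fh\\
\ric(G)&\ric(g)+2\ep F^{2}&-\ep\dv F&|F|^{2}\\
K\cdot K&k\cdot k+2\ep A^{2}&k(A)&|A|^{2}+h^{2}\\
\sym\hD\ga-\ga\otimes\ga&0&\tfrac12Df&\dot f-f^{2}
\end{array}
\end{align*}
The third row is the standard formula for a metric submersion with geodesic one-dimensional fibers \cite[Chapter 9]{Besse}. In the first entry of the first row, the horizontal trace contributes $\dv k-[A,F]$ and $\ep(\hD_{\xi}K)(\xi,\cdot,\cdot)$ contributes $\ep\dot A-[A,F]$, where $[A,F](X,Y)=A(FX,Y)+A(X,FY)$. In the other entries of that row the terms containing $F$ vanish, because $F$ is contracted with a symmetric tensor or with $K(\hat X,\xi,\xi)=0$.

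With $m=n+1$, the components of \eqref{E1} are \eqref{a}, \eqref{b}, and the trace of \eqref{a}, and those of \eqref{E2} are \eqref{d}, \eqref{c}, and \eqref{e}. If $\dot f=0$, then $d\ga=df\wedge\theta+2fF$, and \eqref{lc} gives
\begin{align*}
&\dv d\ga=2\dv(fF)+\left(\Delta f-2\ep f|F|^{2}\right)\theta,&&d\ga(\ga^{\sharp},\cdot)=-\ep f\,df.
\end{align*}
(The terms $\pm F(\grad f,\cdot)$ coming from the horizontal and vertical traces of $\hD(df\wedge\theta)$ cancel.) Substituting these in \eqref{E3} yields \eqref{f} and \eqref{g}.
\end{proof}

\section{Einstein lifts of Einstein special statistical structures}\label{general}

\begin{theorem}\label{existence}
Let $(\nabla,g)$ be an Einstein special statistical structure of any signature, with constant $\la\in\rea$ as in \eqref{base}. Let $\theta$ be an angular form such that $F^{2}=-\nu\Id$ for a constant $\nu\neq0$, or such that $F=0$, in which case put $\nu=0$. Let $\ep=\pm1$. If the constants $f$ and $a$ satisfy
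\begin{align}\label{fa}
&fa=0,&&f^{2}-(n+2)a^{2}=\frac{\ep\la-(n+2)\nu}{n-1},
\end{align}
then $(\ep,\theta,f,ag)$ is an Einstein lift, with $\mu=\ep n(\nu-(n+1)a^{2})$.

Consequently, if $\beta$ is a principal connection whose curvature is zero or satisfies $\omega^{2}=\alpha\Id$ for a constant $\alpha\neq0$, then for every real $r\neq0$ there is an invariant Einstein lift with metric $g+r\beta\otimes\beta$.
\end{theorem}
\begin{proof}
Because $F$ is closed,
\begin{align*}
0=D^{i}(F_{ip}F_{j}{}^{p})=(\dv F)_{p}F_{j}{}^{p}+\tfrac14D_{j}|F|^{2}.
\end{align*}
As $|F|^{2}=n\nu$ is constant and $F$ is invertible or zero, $\dv F=0$. Since $k(g)=0$, equations \eqref{a}--\eqref{c} hold. Equation \eqref{e} gives the stated constant $\mu$, and \eqref{d} becomes
\begin{align*}
\ep\la-2a^{2}-2\nu=n\nu-n(n+1)a^{2}+(n-1)f^{2},
\end{align*}
which is the second equation of \eqref{fa}. Every term of \eqref{f} vanishes, and \eqref{g} reduces to $fa^{2}=0$.

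The equations \eqref{fa} always have a real solution: take $a=0$ if the right side is nonnegative, and $f=0$ otherwise. For the last claim take $\theta=|r|^{1/2}\beta$ and $\ep=\operatorname{sgn}r$, so that $\nu=-|r|\alpha/4$.
\end{proof}

\begin{remark}
The proof is local, so it applies also to principal $\rea^{\ast}$-bundles. The structures of \cite[Theorem 10.10]{Fox} are those with $\la=1-n$, $r=-(1+t)$, $a=0$, and $f^{2}=s^{2}|1+t|$, the metric there being $-G$. Thus they are Einstein for every $t\neq-1$ for which $s$ is real. For $t\neq0$ the Ricci tensor found here differs from that stated in \cite[Lemma 10.9]{Fox}, which is not used. (For $s=0$, $k=0$, and $\omega=0$ that formula would give a product metric the Ricci curvature $t(t+1)$ along its one-dimensional factor.)
\end{remark}

The converse depends on the compactness of the fibers, through the following lemma.

\begin{lemma}\label{fiber}
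Let $(\ep,\theta,f,A)$ be an Einstein lift of a Riemannian special statistical structure $(\nabla,g)$. If $n=2$ or $(\nabla,g)$ is Einstein, then $\dot f=0$, $\dot h=0$, and $fh=0$. If $(\nabla,g)$ is Einstein, then also $fA=0$.
\end{lemma}
\begin{proof}
In either case $\ric(g)-k\cdot k=\la g$ for a function $\la$ on $M$. Put $S=h^{2}+\tfrac{n-2}{n}|A|^{2}\geq0$. Eliminating $\mu$ between \eqref{e} and the trace of \eqref{d} gives
\begin{align}\label{riccati}
(n-1)(\dot f-f^{2})+S=\tfrac{n+2}{n}|F|^{2}-\ep\la.
\end{align}
The trace of \eqref{a} is $\dot h=-(n+1)fh$. If $\dv k=0$, contracting \eqref{a} with $A$ gives $\xi(|A|^{2})=-2(n+1)f|A|^{2}$. In either case $\dot S=-2(n+1)fS$. The right side of \eqref{riccati} is constant along the fibers, so $(n-1)(\ddot f-2f\dot f)=2(n+1)fS$. Multiplying by $f$ and integrating over a fiber yields
\begin{align*}
\oint\left((n-1)\dot f^{2}+2(n+1)f^{2}S\right)\theta=0.
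\end{align*}
Hence $\dot f=0$. The remaining claims follow because $h$ and, when $\dv k=0$, $|A|^{2}$ are periodic solutions of the linear equations above, which now have constant coefficients on each fiber.
\end{proof}

\begin{theorem}\label{converse}
Let $(\nabla,g)$ be a Riemannian Einstein special statistical structure with constant $\la$. A lift $(\ep,\theta,f,A)$ to a principal $S^{1}$-bundle is Einstein if and only if, for a constant $\nu\geq0$, one of the following holds.
\begin{enumerate}
\item\label{nonexact} $f$ is a nonzero constant, $A=0$, $F^{2}=-\nu\Id$, and $(n-1)f^{2}+(n+2)\nu=\ep\la$.
\item\label{exact} $f=0$ and
\begin{gather}\label{system}
\begin{gathered}
A^{2}-F^{2}=\nu\Id,\qquad2|F|^{2}-h^{2}=\ep\la+(n-2)\nu,\\
\dot A=2\ep[A,F],\qquad\dv A=0,\qquad\ep\dv F+k(A)=0.
\end{gathered}
\end{gather}
\end{enumerate}
In particular, $g+\ep\,\theta\otimes\theta$ is the metric of a nonexact Einstein lift if and only if $F^{2}=-\nu\Id$ for a constant $\nu$ with $(n+2)\nu<\ep\la$. If there is a nonclosed Einstein lift, then $e(N)$ contains a symplectic form.
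\end{theorem}
\begin{proof}
Suppose the lift is Einstein. By Lemma \ref{fiber}, $f$ is a function on $M$, and $A=0$ over $U=\{f\neq0\}$. On $U$, \eqref{d} shows $F^{2}=-\nu\Id$ for a function $\nu\geq0$, and \eqref{c}, \eqref{e}, and \eqref{riccati} become
\begin{align}\label{onU}
&\dv F=-\tfrac{n-1}{2}\ep\,df,&&\mu=\ep n\nu,&&(n-1)f^{2}+(n+2)\nu=\ep\la.
\end{align}
Substituting these in \eqref{f} gives $F\grad f=\tfrac{n-4}{n+2}\ep f\grad f$. A skew endomorphism of a Euclidean space has no nonzero real eigenvalue, so $F\grad f=0$ and $\nu\,df=0$. On the open subset of $U$ where $df\neq0$ there would then hold $\nu=0$, and $f^{2}$ would be constant by \eqref{onU}. So this subset is empty. Thus $d(f^{2})=0$ on $M$ and $f$ is constant.

If $f\neq0$ this proves \eqref{nonexact}, which conversely is sufficient by Theorem \ref{existence}. If $f=0$, then \eqref{f} and \eqref{g} say that $\mu$ is constant. Putting $2\nu=\ep(\la-\mu)$, equation \eqref{d} is $A^{2}-F^{2}=\nu\Id$, so that $|A|^{2}+|F|^{2}=n\nu$, and \eqref{a}--\eqref{c} and \eqref{e} are the other equations of \eqref{system}. Finally, in case \eqref{nonexact} the form $\ga=f\theta$ has nonzero integral over a fiber, so is not exact, and it is closed if and only if $\nu=0$.
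\end{proof}

\begin{example}\label{torus}
For exact lifts the curvature need not be compatible. On $\rea^{3}/\mathbb{Z}^{3}$ let $g$ be the standard flat metric and let $k$ have $k_{123}=1$, the components not obtained from this one by symmetry being zero. This is the Cheng-Yau structure induced by the affine sphere $(e^{x+y+z},e^{x-y-z},e^{-x+y-z},e^{-x-y+z})$, and $\la=-2$. The data $\ep=-1$, $F=dx\wedge dy$, $A=dz\otimes dz$ solve \eqref{system} with $\nu=1$. They define a Lorentzian Einstein lift, with $\ell=2$, to the bundle with Euler class $[dx\wedge dy]$.
\end{example}

\section{Einstein AH structures on circle bundles over compact surfaces}\label{surfaces}
In this section $M$ is a compact oriented surface of genus at least two, $g$ is Riemannian with complex structure $J$ and area form $\vol_{g}$, and $e(N)$ is identified with the Euler number. Write $F=bJ$, so that $d\theta=2b\vol_{g}$, $|F|^{2}=2b^{2}$, and $\dv F=-db\circ J$.

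\begin{theorem}\label{euler}
Let $(\nabla,g)$ be the Cheng-Yau structure of a properly convex flat projective structure on $M$, let $N\to M$ be any principal $S^{1}$-bundle, and let $\ell>0$ and $\ep=\pm1$.
\begin{enumerate}
\item There is an invariant Einstein lift of $(\nabla,g)$ to $N$ with sign $\ep$ and fibers of length $\ell$.
\item There is a nonexact Einstein lift with sign $\ep$ and fibers of length $\ell$ if and only if $\ep=-1$ and
\begin{align}\label{sharp}
\ell\,|e(N)|<\vol_{g}(M).
\end{align}
Such a lift is closed if and only if $e(N)=0$.
\end{enumerate}
In particular, every nontrivial circle bundle over $M$ carries a nonclosed Lorentzian Einstein AH structure with timelike totally geodesic fibers that induces $(\nabla,g)$.
\end{theorem}
\begin{proof}
Choose a principal connection $\beta$ whose curvature is a constant multiple of $\vol_{g}$, and put $\theta=\tfrac{\ell}{2\pi}\beta$. Theorem \ref{existence} applies with $\la=-1$ and $\nu=b^{2}$. By Theorem \ref{converse}, an angular form belongs to a nonexact Einstein lift if and only if $b$ is constant and $4b^{2}<-\ep$. For constant $b$, \eqref{class} reads $2b\vol_{g}(M)=\ell\,e(N)$, and the claims follow.
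\end{proof}

\begin{remark}
Since $\vol_{g}(M)=-2\pi\chi(M)+\tfrac12\int_{M}|k|^{2}\vol_{g}$, the inequality $|e(N)|<-\chi(M)$ is exactly the condition for \emph{all} convex projective structures to have nonexact Einstein lifts with $\ell=2\pi$. The bound in \cite[Theorem 10.13]{Fox} therefore reflects that normalization of the fiber length and the choice $A=0$.
\end{remark}

There are two further families of Einstein lifts. The first is described using the following local formulas.

\begin{lemma}\label{local}
Suppose $f$ is a function on $M$ and $A=\re q$ for a holomorphic quadratic differential $q$ on $M$. Put $Q=|A|^{2}$ and $w=f-2i\ep b$. Where $q\neq0$ choose a holomorphic coordinate with $q=dz^{2}$, and write $g=e^{2\sigma}|dz|^{2}$ and $k=\re(P\,dz^{3})$, so that $Q=2e^{-4\sigma}$ and $|k|^{2}=4e^{-6\sigma}|P|^{2}$. There \eqref{a}--\eqref{e} are equivalent to
\begin{align}\label{complex}
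&2e^{-2\sigma}P_{\bar z}=4ib-3\ep f,&&QP=-w_{z},&&\gc_{g}=\ep|w|^{2}+\tfrac12|k|^{2},&&\ep\mu=2b^{2}-Q.
\end{align}
\end{lemma}
\begin{proof}
Equation \eqref{b} holds because $q$ is holomorphic. The first two equations are \eqref{a} and \eqref{c}, because
\begin{gather*}
\dv k=\re(2e^{-2\sigma}P_{\bar z}\,dz^{2}),\qquad[A,F]=2bAJ=\re(2ib\,dz^{2}),\\
k(A)=\re(QP\,dz),\qquad\dv F=\re(-2ib_{z}\,dz).
\end{gather*}
The last two are \eqref{d} and \eqref{e}, because $A^{2}-F^{2}=(\tfrac12Q+b^{2})\Id$ and $k\cdot k=\tfrac12|k|^{2}g$.
\end{proof}

\begin{example}\label{af}
An \emph{almost Fuchsian pair} $(\fff,\sff)$ on $M$ comprises a Riemannian metric $\fff$ and the real part $\sff$ of a holomorphic quadratic differential, whose eigenvalues $\pm\kappa$ with respect to $\fff$ satisfy
\begin{align*}
&\gc_{\fff}=-1-\kappa^{2},&&0\leq\kappa<1.
\end{align*}
These pairs are the fundamental forms of the closed minimal surfaces in almost Fuchsian hyperbolic three-manifolds. Up to isotopy they parametrize an open neighborhood of the Fuchsian locus in quasi-Fuchsian space \cite{Uhlenbeck, KS}, and so a family of real dimension $-6\chi(M)$.

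Suppose $\sff\not\equiv0$. Let $N$ be any nontrivial circle bundle, and orient $M$ so that $e(N)>0$. A suitable positive multiple $\theta$ of a principal connection satisfies $d\theta=(1+\kappa^{2})\vol_{\fff}$. Given any angular form with this differential, define
\begin{align}\label{afdata}
&g=(1-\kappa^{2})\fff,&&\ep=-1,&&f=0,&&A=\sff,&&2k(FX,\cdot,\cdot)=D_{X}A.
\end{align}
Here $\kappa^{2}$ is smooth and $2b=(1+\kappa^{2})/(1-\kappa^{2})$ is positive. As $DA$ is the real part of a smooth cubic differential, $k$ is a smooth trace-free cubic form.

This lift of $(D+k,g)$ is Einstein. Indeed, in a coordinate as in Lemma \ref{local}, $\fff=e^{u}|dz|^{2}$ with $u=-\log\kappa>0$, and the equation for $\gc_{\fff}$ is $u_{z\bar z}=\cosh u$. There hold
\begin{align}\label{afcoord}
&e^{2\sigma}=2\sinh u,&&2b=\coth u,&&Q=\frac{1}{2\sinh^{2}u}.
\end{align}
Since $DA=\re((\log Q)_{z}\,dz^{3})$ and $w=i\coth u$, the definition of $k$ reads $wP=(\log Q)_{z}$, that is $P=2iu_{z}$. Then
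\begin{align*}
&2e^{-2\sigma}P_{\bar z}=2i\coth u,&&QP=\frac{iu_{z}}{\sinh^{2}u},&&\gc_{g}=-\coth^{2}u+\frac{|u_{z}|^{2}}{\sinh^{3}u},&&\tfrac12|k|^{2}=\frac{|u_{z}|^{2}}{\sinh^{3}u},
\end{align*}
so \eqref{complex} holds with $\mu=-\tfrac12$. By continuity \eqref{a}--\eqref{e} hold also at the zeros of $\sff$, and \eqref{f} and \eqref{g} are immediate. The base $(D+k,g)$ is not Einstein, for $\dv k=4bAJ\not\equiv0$.
\end{example}

\begin{example}\label{homog}
Let $g$ have curvature $-1$ and let $k=0$. On the bundle $\mathbb{P}(TM)$ of tangent lines let $\theta_{0}=g(De,Je)$ be the Levi-Civita connection form, $e$ being a unit vector spanning the line. Then $d\theta_{0}=\vol_{g}$, so $b=\tfrac12$. Let $\mathcal{R}$ be the tautological reflection, which fixes $e$ and reverses $Je$. Its covariant derivative on $\mathbb{P}(TM)$ is $-2\theta_{0}\otimes\mathcal{R}J$. Hence, for any constant $a>0$, $(-1,\theta_{0},0,a\mathcal{R})$ solves \eqref{system} with $\nu=a^{2}+\tfrac14$.

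Pulling back by a fiberwise covering $N\to\mathbb{P}(TM)$ gives an Einstein lift to $N$. Such a covering exists, for one of the orientations of $M$, exactly when $e(N)$ divides $2\chi(M)$. These lifts are not invariant under the flow of $\xi$. They are locally left-invariant structures on $SL(2,\rea)$; left-invariant Einstein AH structures on semisimple groups were constructed earlier in \cite{Fox-ahs}.
\end{example}

\begin{theorem}\label{classification}
Let $N$ be a principal $S^{1}$-bundle over a compact orientable surface $M$ of genus at least two. After multiplying the metrics by a positive constant and orienting $M$ suitably, an Einstein lift to $N$ of a Riemannian special statistical structure $(\nabla,g)$ is of exactly one of the following types.
\begin{enumerate}
\item\label{t1} $(\nabla,g)$ is the Cheng-Yau structure of a properly convex flat projective structure, $A=ag$, and $a$, $b$, $f$ are constants with $fa=0$ and $f^{2}-4a^{2}=-\ep-4b^{2}$.
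\item\label{t2} The lift is associated with an almost Fuchsian pair with $\sff\not\equiv0$, as in Example \ref{af}.
\item\label{t3} The lift is one of those of Example \ref{homog}.
\end{enumerate}
Conversely, all these lifts are Einstein.
\end{theorem}
\begin{proof}
The converse is contained in Theorem \ref{existence} and Examples \ref{af} and \ref{homog}. The types are distinguished by $A$. Let $(\ep,\theta,f,A)$ be an Einstein lift and put $\la=\gc_{g}-\tfrac12|k|^{2}$.

\emph{Step 1: reduction to trace-free $A$.} By Lemma \ref{fiber} and \eqref{riccati}, $f$ and $h$ are functions on $M$ with $fh=0$ and
\begin{align}\label{scalar}
\ep\la=4b^{2}+f^{2}-h^{2}.
\end{align}
The trace-free part of \eqref{d} is $h(A-\tfrac h2g)=0$. Where $h\neq0$ this and \eqref{b} give $dh=0$, so $h$ is constant. Suppose $h\neq0$. Then $f=0$ and $A=\tfrac h2g$, so \eqref{a} gives $\dv k=0$, \eqref{c} gives $db=0$, and $\la$ is constant by \eqref{scalar}. Thus $(\nabla,g)$ is Einstein and, by the facts recalled in Section \ref{background}, the lift has type \eqref{t1}. From now on suppose $h=0$.

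\emph{Step 2: the conservation condition.} Put $Q=|A|^{2}$ and $w=f-2i\ep b$, so that $\ep\mu=2b^{2}-Q$. Equation \eqref{g} is $\dot Q=2fQ-\ep\Delta f$. Hence $\ddot Q=2f\dot Q$, and $\dot Q$, having a zero on each fiber, vanishes. So $Q$ is a function on $M$ and
\begin{align}\label{laplace}
\Delta f=2\ep Qf.
\end{align}
Equation \eqref{f} is $\ep\,d(2b^{2}-\tfrac12f^{2}-Q)=-2\,d(bf)\circ J$. The left side is exact and the right side is coexact, so both vanish on the compact surface $M$. Equivalently,
\begin{align}\label{const}
w^{2}+2Q\quad\text{is constant}.
\end{align}

\emph{Step 3: the case $\dot A\not\equiv0$.} Regard the trace-free symmetric endomorphisms at a point as a complex line, with $i$ acting as right multiplication by $J$. Differentiating \eqref{a} and \eqref{c} along $\xi$ gives
\begin{align*}
&\ddot A=(-3f+4i\ep b)\dot A,&&k(\dot A)=0.
\end{align*}
By the first equation $\{\dot A\neq0\}=\rho^{-1}(V)$ for an open set $V\subset M$, and periodicity forces $f=0$ and $4b\ell\in2\pi\mathbb{Z}$ on $V$. By the second, $k=0$ on $V$, since $|k(\dot A)|^{2}=\tfrac12|k|^{2}|\dot A|^{2}$. Hence $\dot A=4\ep bAJ$ over $V$, by \eqref{a}. On $V$ the function $b$ is locally constant, so, by \eqref{const}, $Q$ and $|\dot A|^{2}=16b^{2}Q$ are too. Being continuous and locally constant where it is nonzero, $|\dot A|^{2}$ is constant, and $V=M$.

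Now \eqref{scalar} gives $\gc_{g}=4\ep b^{2}$, so $\ep=-1$. After rescaling and choosing the orientation, $b=\tfrac12$. The eigenvalues $\pm a$ of $A$ are nonzero constants, and its positive eigenline defines a smooth bundle map $L:N\to\mathbb{P}(TM)$ with $A=aL^{\ast}\mathcal{R}$, $a>0$. The covariant derivative of $A$ on $N$ is therefore $-2L^{\ast}\theta_{0}\otimes AJ$. The equation $\dot A=-2AJ$ gives $L^{\ast}\theta_{0}(\xi)=1$. As $AJ$ is invertible, \eqref{b} shows that $L^{\ast}\theta_{0}$ vanishes on horizontal vectors. So $L^{\ast}\theta_{0}=\theta$, $L$ is a fiberwise covering, and the lift has type \eqref{t3}.

\emph{Step 4: the case $\dot A=0$; vanishing of $f$.} By \eqref{b}, $A=\re q$ for a holomorphic quadratic differential $q$ on $M$. If $q=0$, then $w$ is constant by \eqref{const}, $\dv k=0$ by \eqref{a}, and $\la$ is constant by \eqref{scalar}, so the lift has type \eqref{t1}. Suppose $q\neq0$. Its zero set is finite and, since $\chi(M)<0$, nonempty. Away from it use Lemma \ref{local}. By \eqref{const}, $w\,dw=-dQ$, and with $QP=-w_{z}$ this gives
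\begin{align}\label{wP}
&wP=(\log Q)_{z},&&ww_{\bar z}=-Q_{\bar z}=-Q\bar w\bar P.
\end{align}
Apply $e^{-2\sigma}w\,\partial_{\bar z}$ to the first equation. Since $e^{-2\sigma}(\log Q)_{z\bar z}=\gc_{g}$, by \eqref{complex} and \eqref{wP} there results
\begin{align*}
-\tfrac12|k|^{2}\bar w+w^{2}\left(2ib-\tfrac32\ep f\right)=\ep w^{2}\bar w+\tfrac12|k|^{2}w.
\end{align*}
As $\ep\bar w=\ep f+2ib$ and $w+\bar w=2f$, this simplifies to
\begin{align}\label{key}
f\left(2|k|^{2}+5\ep w^{2}\right)=0,
\end{align}
which by continuity holds on all of $M$. On the open set $\{f\neq0\}$ it shows that $w^{2}$ is real, so $b=0$ and $2|k|^{2}=5f^{2}$. There \eqref{c} gives $|df|=2|k(A)|\leq C|f|$ for a constant $C$. Thus $\log|f|$ has bounded gradient on $\{f\neq0\}$, and this set is empty or all of $M$. The latter is impossible, because $\int_{M}Qf\vol_{g}=0$ by \eqref{laplace}. Hence $f=0$.

\emph{Step 5: the almost Fuchsian pair.} Now $2b^{2}-Q$ is a constant, which is nonnegative because $q$ has a zero. Were it zero, then $|w|^{2}=2Q$, and \eqref{wP} would give $|d\log Q|^{2}=4|k|^{2}$, which is impossible near a zero of $q$. So it is positive, and after rescaling it equals $\tfrac12$. Then $b$ does not vanish, and for a suitable orientation $2b\geq1$. Define $\kappa\in[0,1)$ and a smooth metric $\fff$ by
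\begin{align*}
&\kappa^{2}=\frac{2b-1}{2b+1},&&\fff=\frac{g}{1-\kappa^{2}}.
\end{align*}
Then $d\theta=2b\vol_{g}=(1+\kappa^{2})\vol_{\fff}$. Where $q\neq0$ put $u=-\log\kappa$. Then \eqref{afcoord} holds and $\fff=e^{u}|dz|^{2}$, so $A$ has eigenvalues $\pm\kappa$ with respect to $\fff$. By \eqref{wP}, $P=-2i\ep u_{z}$, and the first equation of \eqref{complex} becomes $u_{z\bar z}=-\ep\cosh u$. This says $\gc_{\fff}=\ep(1+\kappa^{2})$, which then holds on all of $M$. By the Gauss-Bonnet theorem $\ep=-1$, and $(\fff,A)$ is an almost Fuchsian pair. The first equation of \eqref{wP} is the definition of $k$ in \eqref{afdata}, so the lift has type \eqref{t2}.
\end{proof}

In particular there is the following converse to \cite[Theorem 10.13]{Fox}, in which the convex projective structure is part of the conclusion.

\begin{corollary}
Let an Einstein AH structure on $N$, either Riemannian or Lorentzian with timelike fibers, be invariant under the principal action, and suppose the fibers are totally geodesic for it and for its conjugate. Then it is the lift of a convex projective structure or is associated with an almost Fuchsian pair. If it is Riemannian or is not exact, it is the lift of a convex projective structure.
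\end{corollary}
\begin{proof}
Changing the sign of the metric if necessary, Lemma \ref{intrinsic} shows that it is a lift of a Riemannian special statistical structure with $\dot A=0$. This excludes type \eqref{t3} of Theorem \ref{classification}, and the lifts of type \eqref{t2} are exact and Lorentzian.
\end{proof}

\section{Circle bundles over convex projective three-manifolds}\label{three}
Theorem \ref{euler} and Example \ref{torus} might suggest that a Cheng-Yau structure has an Einstein lift to every circle bundle. This is false. Example \ref{torus} shows that the exception in the following theorem is needed.

\begin{theorem}\label{threedim}
Let $(\nabla,g)$ be the Cheng-Yau structure of a compact properly convex flat projective three-manifold $M$. If it has an Einstein lift with $F\not\equiv0$, then $g$ is flat. Consequently, if $M$ is not finitely covered by a torus, $(\nabla,g)$ has an Einstein lift to a principal $S^{1}$-bundle $N$ if and only if the Euler class of $N$ is torsion.
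\end{theorem}
\begin{proof}
The second claim follows from the first by \eqref{class}, Bieberbach's theorem, and Theorem \ref{existence} applied to a flat connection. For the first, pass to a double cover if necessary so that $M$ is oriented. As $n$ is odd and $F\not\equiv0$, case \eqref{nonexact} of Theorem \ref{converse} is impossible, so \eqref{system} holds.

Put $b=|F|/\sqrt2$. The eigenvalues of $A^{2}=\nu\Id+F^{2}$ are $\nu,x^{2},x^{2}$, where $x=(\nu-b^{2})^{1/2}$. So at each point $h=\pm\sqrt\nu+jx$ with $j\in\{0,\pm2\}$. For each choice, $2|F|^{2}-h^{2}=\ep\la+\nu$ is a quadratic equation for $x$ with leading coefficient $-(4+j^{2})$. Hence $b$ and $h$ take finitely many values and are constant, with $b>0$. There is thus a unit vector field $v$ with $F=bJ$, where $JX=v\times X$. Since $A$ commutes with $F^{2}$, $Av=a_{0}v$ for a constant $a_{0}=\pm\sqrt\nu$.

Let $\bar A$ be the average of $A$ over the fibers with respect to $\theta$. The flow of $\xi$ preserves horizontal lifts, so $\bar A$ satisfies the three equations in the second line of \eqref{system}. In particular it commutes with $J$, so $\bar A=a_{1}g+(a_{0}-a_{1})v^{\flat}\otimes v^{\flat}$, where the constant $a_{1}=\tfrac12(h-a_{0})$ satisfies $|a_{1}|\leq x<|a_{0}|$. Now $\dv\bar A=0$ gives $D_{v}v=0$ and $\dv v=0$. Therefore, on $v^{\perp}$,
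\begin{align*}
Dv=\tau J+\Sigma,
\end{align*}
with $\tau$ a function and $\Sigma$ symmetric and trace-free. Then $\dv F=-2b\tau v^{\flat}$, and $\dv\dv F=0$ gives $d\tau(v)=0$. The last equation of \eqref{system} gives $k(v,v)=cv$, where $c=2\ep b\tau/(a_{0}-a_{1})$. It follows that $k_{v}$ preserves $v^{\perp}$ and equals $B-\tfrac c2\Id$ there, with $B$ symmetric and trace-free.

In what follows all endomorphisms act on $v^{\perp}$ and a prime denotes $D_{v}$, so that $J'=0$ and $c'=\tau'=0$. The endomorphisms $B$ and $\Sigma$ anticommute with $J$, and their squares are nonnegative scalars. The identity $(D_{v}k)(v,X)=(D_{X}k)(v,v)$ gives $B'=2(c-B)(\tau J+\Sigma)$. Its parts commuting and anticommuting with $J$ are
\begin{align}\label{cod}
&B\Sigma=c\tau J,&&B'=2c\Sigma-2\tau BJ.
\end{align}
By \eqref{gauss}, $R(\cdot,v)v=-1+k_{v}^{2}-ck_{v}=-1+B^{2}+\tfrac34c^{2}-2cB$. The Riccati equation $(Dv)'+(Dv)^{2}+R(\cdot,v)v=0$ therefore splits as
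\begin{align}\label{ric3}
&\Sigma'=2cB,&&\Sigma^{2}+B^{2}-\tau^{2}=1-\tfrac34c^{2},
\end{align}
and its trace gives $\ric(g)(v,v)=2(\tau^{2}-\Sigma^{2})$. Differentiating $B\Sigma=c\tau J$ along $v$, and using $BJ\Sigma=-JB\Sigma=c\tau$, yields
\begin{align*}
c\left(\Sigma^{2}+B^{2}-\tau^{2}\right)=0.
\end{align*}
At a point where $c\neq0$ also $\tau\neq0$, so $B\neq0$ by \eqref{cod}, and $\ric(g)(v,v)=2B^{2}>0$. This contradicts Calabi's theorem. Hence $c=\tau=0$ everywhere, $B\Sigma=0$, and $\Sigma^{2}+B^{2}=1$. As $M$ is connected, either $B\equiv0$ or $\Sigma\equiv0$.

Suppose $B\equiv0$, so that $k_{v}=0$ and $\Sigma^{2}=1$. For $X,Y\in v^{\perp}$, $(D_{v}k)(X,Y)=(D_{X}k)(v,Y)=-k(\Sigma X,Y)$ is symmetric in $X$ and $Y$. For eigenvectors $e_{\pm}$ of $\Sigma$ with eigenvalues $\pm1$ this gives $k(e_{+},e_{-})=0$, and then $k=0$ because $k$ is trace-free. So $g$ has constant curvature $-1$. Since $\tau=0$, the distribution $v^{\perp}$ is integrable, and its leaves have constant principal curvatures $\pm1$. By the Codazzi equation such a surface is flat, while by the Gauss equation it has curvature $-2$. This is absurd.

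Therefore $\Sigma\equiv0$ and $B^{2}=1$. Then $\ric(g)(v,v)=0$, and for a unit vector $X\in v^{\perp}$,
\begin{align*}
\ric(g)(X,X)=-2+|k_{X}|^{2}\geq-2+2|BX|^{2}=0.
\end{align*}
Since $\ric(g)\leq0$, it follows that $\ric(g)=0$, and so $g$ is flat.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AH} N. Abe and K. Hasegawa, \emph{An affine submersion with horizontal distribution and its applications}, Differential Geom. Appl. \textbf{14} (2001), 235--250.
\bibitem{Besse} A. L. Besse, \emph{Einstein manifolds}, Springer, Berlin, 1987.
\bibitem{Calabi} E. Calabi, \emph{Complete affine hyperspheres. I}, Symposia Mathematica, Vol. X, Academic Press, London, 1972, 19--38.
\bibitem{CP} D. M. J. Calderbank and H. Pedersen, \emph{Einstein-Weyl geometry}, Surveys in Differential Geometry VI, Int. Press, Boston, 1999, 387--423.
\bibitem{CY1} S. Y. Cheng and S. T. Yau, \emph{On the regularity of the Monge-Amp\`ere equation $\det(\partial^{2}u/\partial x_{i}\partial x_{j})=F(x,u)$}, Comm. Pure Appl. Math. \textbf{30} (1977), 41--68.
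\bibitem{CY2} S. Y. Cheng and S. T. Yau, \emph{Complete affine hypersurfaces. I. The completeness of affine metrics}, Comm. Pure Appl. Math. \textbf{39} (1986), 839--866.
\bibitem{Fox-ahs} D. J. F. Fox, \emph{Geometric structures modeled on affine hypersurfaces and generalizations of the Einstein Weyl and affine hypersphere equations}, arXiv:0909.1897.
\bibitem{Fox-2dahs} D. J. F. Fox, \emph{Einstein-like geometric structures on surfaces}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) \textbf{12} (2013), 499--585.
\bibitem{Fox-coupled} D. J. F. Fox, \emph{Curvature equations coupling symmetric tensors with a metric}, arXiv:2105.05514.
\bibitem{Fox} D. J. F. Fox, \emph{Conelike radiant structures}, arXiv:2106.04270.
\bibitem{KS} K. Krasnov and J.-M. Schlenker, \emph{Minimal surfaces and particles in 3-manifolds}, Geom. Dedicata \textbf{126} (2007), 187--254.
\bibitem{Labourie} F. Labourie, \emph{Flat projective structures on surfaces and cubic holomorphic differentials}, Pure Appl. Math. Q. \textbf{3} (2007), 1057--1099.
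\bibitem{Loftin} J. C. Loftin, \emph{Affine spheres and convex $\mathbb{RP}^{n}$-manifolds}, Amer. J. Math. \textbf{123} (2001), 255--274.
\bibitem{PS} H. Pedersen and A. Swann, \emph{Riemannian submersions, four-manifolds and Einstein-Weyl geometry}, Proc. London Math. Soc. (3) \textbf{66} (1993), 381--399.
\bibitem{Uhlenbeck} K. K. Uhlenbeck, \emph{Closed minimal surfaces in hyperbolic 3-manifolds}, Seminar on minimal submanifolds, Ann. of Math. Stud., vol. 103, Princeton Univ. Press, 1983, 147--168.
\bibitem{Vrancken} L. Vrancken, \emph{Three dimensional affine hyperspheres generated by 2-dimensional partial differential equations}, Preprint 662-2000, Institut f\"ur Mathematik, Technische Universit\"at Berlin, 2000.
\end{thebibliography}
\end{document}
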